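\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{hyperref}

\newcommand{\AC}{\mathsf{AC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\SVC}{\mathsf{SVC}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\tup}[1]{\langle#1\rangle}
\newcommand{\vphi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\nleq}{\nleqslant}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
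\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tg}{tag}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qn}[thm]{Question}
\newenvironment{poc}{\begin{proof}[Proof of Claim]}{\end{proof}}

\title[Successor cardinals without choice]{Does the existence of successor cardinals imply the Axiom of Choice?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Axiom of choice, successor cardinal, Hartogs number, Lindenbaum number, symmetric extensions, small violations of choice.}
\subjclass[2020]{Primary 03E25; Secondary 03E10, 03E35}

\begin{document}

\begin{abstract}
A cardinal $\fn$ is a successor of $\fm$ if $\fm<\fn$ and every cardinal below $\fn$ is at most $\fm$. We show that ``every cardinal has a successor'' does not imply the Axiom of Choice over $\ZF$, which settles a problem going back to Tarski in 1954. In our model every infinite cardinal has a proper class of successors that share its Hartogs and Lindenbaum numbers. The construction has class length, and necessarily so: under small violations of choice, the existence of successors does imply choice.
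\end{abstract}

\maketitle

\section{Introduction}

Under the Axiom of Choice each cardinal is followed by a next one. The cardinal following $\abs{X}$ is the \emph{Hartogs number} $\aleph(X)$, the least ordinal that does not inject into $X$. It is also the \emph{Lindenbaum number} $\aleph^*(X)$, the least non-zero ordinal onto which $X$ does not map. Without choice neither number need lie above $\abs{X}$, and Karagila and Ryan-Smith \cite{KRS} showed that the two can take all infinite values $\lambda\leq\kappa$ in one model. One may still ask whether $\abs{X}$ has a next cardinal of some other kind. Tarski \cite{Tarski} distinguished three meanings of this.

\begin{defn}
Let $\fm<\fn$ be cardinals, not necessarily well-orderable. Then $\fn$ is
\begin{enumerate}
\item a \emph{$1$-successor} of $\fm$ if no cardinal lies strictly between them;
\item a \emph{$2$-successor} of $\fm$ if $\fm<\mathfrak{p}$ implies $\fn\leq\mathfrak{p}$;
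\item a \emph{$3$-successor}, or simply a \emph{successor}, of $\fm$ if $\mathfrak{p}<\fn$ implies $\mathfrak{p}\leq\fm$.
\end{enumerate}
\end{defn}

Tarski proved in $\ZF$ that $1$-successors always exist, and that the existence of $2$-successors is equivalent to $\AC$. He left the strength of the third statement open; see also \cite{Sob}. It is Form~2 in the catalogue of Howard and Rubin \cite{HR}. Jech \cite{Jech66} showed that it is not a theorem of $\ZF$. Truss \cite{Truss} showed that it implies $2\fm=\fm$ for all infinite $\fm$, a law which Sageev \cite{Sageev} proved to be weaker than $\AC$. As far as we know, it has remained open whether the existence of successors implies $\AC$. We show that it does not.

\begin{mainthm}
$\ZF$ is equiconsistent with $\ZF+\lnot\AC+{}$``every cardinal has a successor''. Moreover, one can require that for every infinite set $X$ there is a proper class of successors $\abs{N}$ of $\abs{X}$ with $\aleph(N)=\aleph(X)$ and $\aleph^*(N)=\aleph^*(X)$.
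\end{mainthm}

Like the model of \cite{KRS}, ours is the union of a proper class of symmetric extensions. Theorem~\ref{thm:svc} shows that no single symmetric extension of a model of $\ZFC$ could serve.

By Truss's theorem we must secure $2\fm=\fm$ for every infinite set that we add, including those that first appear at limit stages. This is the main difficulty, and we meet it with two devices. The first is a permutation group which produces a successor of a given set. It elaborates the group with which Halpern and Howard \cite{HH} obtained $2\fm=\fm$ in set theory with atoms. The second is a generic well-founded partial order, whose elements we call nodes. The successors are attached to nodes, and nothing of limit height needs to mention successors from infinitely many stages. Below each sufficiently large node we place many copies of prescribed smaller nodes, and these provide the room needed to double a set.

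The use of generic supports with controlled intersections goes back to Pincus \cite{Pincus} and to Holy and Schilhan \cite{HS}. The idea of gluing diagrams along principal overlaps and inserting \emph{probes} with a prescribed join is adapted from the recent proof that the Partition Principle does not imply choice \cite{OpenAI}, where all diagrams are copies of one monoid. Our diagrams are instead well-founded, are spread over all ordinal heights, and carry a connection with values in a permutation group. We use no results from these papers.

\subsection{Structure of the paper}
Section~\ref{s:prelim} fixes notation and defines the permutation group, and Section~\ref{s:orbit} shows how to double its orbits. Section~\ref{s:diagrams} introduces diagrams, and Section~\ref{s:forcing} forces with them. In Section~\ref{s:double} we prove that each stage satisfies $2\fm=\fm$. Section~\ref{s:all} proves the main theorem and the necessity of a class-length construction.

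\section{Preliminaries}\label{s:prelim}

We work over a model $V$ of $\ZFC+\GCH$ with no inaccessible cardinals, a theory equiconsistent with $\ZF$. We speak of generic filters as though $V$ were countable and transitive; the passage to relative consistency is the usual one. Stronger conditions are smaller.

\subsection{Symmetric extensions}
Let $\tup{\bbP,\sG,\sF}$ be a symmetric system and $G$ a generic filter. The interpretations of the hereditarily symmetric names form a model $\calM$ of $\ZF$ \cite[Lemma~15.51]{Jech}. For $\pi\in\sG$ the filter $\pi G$ is generic and $(\pi\dot x)^{\pi G}=\dot x^G$. A statement about the generic filter is \emph{$\pi$-invariant} if, for every $G$, it holds of $G$ exactly when it holds of $\pi G$. If $p$ forces such a statement, then so does $\pi p$.

\begin{lem}[Mixing]\label{lem:mix}
Let $\dot z$ be a name with $\dot z^G\subseteq\calM$, let $H\in\sF$, and let $p\in G$. Suppose that $(\pi\dot z)^G=\dot z^G$ whenever $\pi\in H$ and $\pi p\in G$. Then $\dot z^G$ has a hereditarily symmetric name fixed by $H$.
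\end{lem}

\begin{proof}
Let $\sN$ be a set of hereditarily symmetric names containing a name for each element of $\dot z^G$. Use $\{\tup{\pi q,\pi\dot w}\mid \pi\in H,\ \dot w\in\sN,\ q\leq p,\ q\Vdash\dot w\in\dot z\}$.
\end{proof}

The hypothesis can also be read as: $\dot z^{\pi G}=\dot z^G$ whenever $\pi\in H$ and $p\in\pi G$.

\subsection{Permutations of blocks}
Let $A$ be the set of eventually zero sequences of natural numbers, and let $A^n$ consist of those that vanish from co-ordinate $n$ onwards, so $A^0=\{0\}$. An \emph{$n$-block} is a class of sequences agreeing from co-ordinate $n$ onwards. The first $n$ co-ordinates identify each $n$-block with $\omega^n$. Let $T=\omega\times\omega$, with \emph{rows} $T_i=\{i\}\times\omega$.

For $n<\omega$ and finite $F\subseteq T$, let $B(n,F)$ be the group of permutations $g$ of $A\times T$ such that:
\begin{enumerate}
\item $g$ preserves each $A\times T_i$ and is the identity outside $A^n\times T$; and
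\item for some permutation $\bar g$ of $A$, we have $g(a,u)=\tup{\bar ga,u}$ whenever $u\notin F$.
\end{enumerate}
Let $\Gamma$ be the union of these groups. We call the elements of $\bigcup_nB(n,\emptyset)$ \emph{uniform}, and identify them with permutations of $A$. Let $\Gamma_0$ be the pointwise stabiliser of $\{0\}\times T$ in $\Gamma$. Splitting off $n$ co-ordinates identifies $A$ with $\omega^n\times A$, and we put
\[\Gamma_n=\{\id_{\omega^n}\times g\mid g\in\Gamma_0\}.\]
These groups decrease, and $\Gamma_n$ fixes $A^n\times T$ pointwise. The remaining orbits of $\Gamma_n$ are the sets $\{a\}\times(A\setminus\{0\})\times T_i$ for $a\in\omega^n$ and $i<\omega$.

Let $\Phi$ be the group of permutations of $T$ that send rows to rows, acting on the second co-ordinate of $A\times T$. It normalises $\Gamma$ and each $\Gamma_n$, and $\Gamma\cap\Phi$ is trivial. We shall often use that
\begin{equation}\label{eq:commute}
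B(n,F)\text{ commutes with }\Gamma_n\text{ and with every }\vphi\in\Phi\text{ fixing }F\text{ pointwise.}
\end{equation}
All of these groups are computed in $V$.

\section{Doubling a single orbit}\label{s:orbit}

We use the theorem of Schreier and Ulam \cite{SU} that, for a countably infinite set $L$, the conjugates of any permutation with infinite support generate $\Sym(L)$.

\begin{prop}\label{prop:orbit}
Let $\Gamma_n$ act on a set $W$, possibly in a generic extension. Suppose that each point is fixed by some $\Gamma_k$, and that no point is fixed by $\Gamma_n$. Then there is an injection $2\times W\to W$, uniformly definable from the action and parameters in $V$. It is unchanged if the action is composed with conjugation by an element of $\Gamma_{n+1}\Phi$.
\end{prop}

\begin{proof}
Deleting the first $n$ co-ordinates, we may assume that $n=0$. On each orbit we define two injections of the orbit into itself, with disjoint ranges.

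Let $\iota\colon A\to A$ be $a\mapsto2a$ on $A^1\cong\omega$ and the identity elsewhere, and let $L\subseteq A^1$ be the complement of its range. Fix a bijection between $A$ and $L$, and use it to transfer the $k$-blocks and their co-ordinates to $L$. For $k\geq1$ choose a uniform permutation $h_k$ that agrees with $\iota$ on $A^k$, is the identity outside $A^{k+1}$, and maps the $k$-blocks in $A^{k+1}\setminus A^k$ onto those same blocks together with the $k$-blocks of $L$, preserving co-ordinates. Then $h_k^{-1}h_l\in\Gamma_k$ for $l\geq k$. So $h_lx$ is eventually constant for each $x\in W$. Its eventual value $jx$ defines an injection $j$ which preserves every orbit.

Let $K(x)=\{\tau\in\Sym(L)\mid\tau jx=jx\}$. For $g\in\Gamma_0$ and large $l$ we have $j(gx)=(h_lgh_l^{-1})jx$, and $h_lgh_l^{-1}$ is the identity on $L\times T$. Hence $K(x)$ depends only on the orbit of $x$.

Suppose first that this group $K$ is not normal in $\Sym(L)$. Let $\tau$ be least, in a fixed well-ordering, with $\tau K\tau^{-1}\neq K$. On the orbit in question, points in the range of $j$ have stabiliser $K$ in $\Sym(L)$, and points in the range of $\tau j$ have stabiliser $\tau K\tau^{-1}$. So $j$ and $\tau j$ are as required.

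\begin{claim}
If $K(x)$ is normal and $\Gamma_k$ fixes $x$, where $k\geq1$, then $x$ is fixed by every $g\in\Gamma$ that fixes $A^k\times T$ pointwise.
\end{claim}

\begin{poc}
The group $K(x)$ contains the swap of two $k$-blocks of $L$, so it is all of $\Sym(L)$. Thus $x$ is fixed by the uniform permutations of $h_k^{-1}L$. Let $l>k$ and $D=A^l\setminus A^k$. A uniform element of $\Gamma_k$ maps $h_k^{-1}L$ onto $D$, so $x$ is fixed by the uniform permutations of $D$. It follows that for $u\in T$ the stabiliser of $x$ in $\Sym(D\times\{u\})$ is normal. It contains a swap of two blocks, so it is the whole group. If $F$ is a finite subset of a row and $u\in F$, then an element of $\Gamma_k$ maps $D\times F$ onto $D\times\{u\}$, so $\Sym(D\times F)$ fixes $x$. For large $l$, the given $g$ is a product of such permutations and a uniform permutation of $D$.
\end{poc}

Now consider an orbit on which $K$ is normal. For $i<2$ define $o_i\colon A\to A$ by $o_i(0)=0$ and, for $a\neq0$, by replacing $a(0)$ with $2a(0)+1+i$. These are injections whose ranges meet only in $0$. Put $f_ix=hx$, where $h\in\Gamma_0$ agrees with $o_i\times\id$ on $A^l\times T$ and $l$ is large. By the claim this does not depend on $h$ or $l$, and $f_i$ is injective.

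Suppose that $f_0x=f_1y$, and let $g\in\Gamma_0$. Take $l$ large and $h$ as in the definition of $f_0x$. Then $hgh^{-1}$ fixes $o_1[A^l]\times T$ pointwise, so by the claim it fixes $f_1y=hx$. Hence $gx=x$ for all $g$, contrary to hypothesis.

Finally, an element of $\Gamma_1\Phi$ commutes with $\Sym(L)$ and with both maps $o_i\times\id$. For all large $l$ it also commutes with $h_l$ and preserves $A^l\times T$. So conjugating by it changes none of our maps.
\end{proof}

\section{Diagrams}\label{s:diagrams}

Let $\kappa_0=\aleph_2$ and $\kappa_{\alpha+1}=\beth_{\omega+\alpha+\omega}(\kappa_\alpha)^+$, and take suprema at limits. For each $\alpha\geq1$ fix $\kappa_\alpha^+$ \emph{plain nodes of height $\alpha$}, all in $H(\kappa_\alpha^+)$. If $\alpha$ is a successor, fix likewise $\kappa_\alpha^+$ \emph{marked nodes of height $\alpha$}, and a copy of $T$ whose elements we call \emph{positions of height $\alpha$}.

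We think of each node as carrying a copy of $A\times T$. Let $\sG_\lambda$ be the group of maps $\pi(t,z)=\tup{\pi t,\pi_tz}$, for $t$ a node and $z\in A\times T$, that are trivial at heights above $\lambda$ and satisfy the following:
\begin{enumerate}
\item $t\mapsto\pi t$ permutes the nodes of each height and kind;
\item $\pi_t=g_t\vphi_{\hgt(t)}$, where $\vphi_\alpha\in\Phi$ and all the $g_t$ lie in a single $B(n,F)$; and
\item $g_t=1$ for plain $t$, and all $g_t$ and $\vphi_\alpha$ are trivial outside a finite set of successor heights.
\end{enumerate}
Such a $\pi$ acts on positions of height $\alpha$ by $\vphi_\alpha$. We write $\pi\res\gamma\in\sG_\gamma$ for its part at heights at most $\gamma$, and $\sG=\bigcup_\lambda\sG_\lambda$.

\subsection{Prediagrams}
In a partial order, $\dn t$ denotes $\{v\mid v\leq t\}$, and $\dn S=\bigcup_{t\in S}\dn t$. We use a dummy symbol $0$, with $\dn0=\emptyset$ and $t\res0=0\res\alpha=0\wedge t=0$.

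\begin{defn}
A \emph{prediagram} is a set of nodes with a well-founded partial order and the following data. Each node $t$ has a surjection $\varepsilon_t\colon\kappa_{\hgt(t)}\to\dn t$ and a set $\tg(t)$. Each pair $v\leq t$ of marked nodes of equal height has a \emph{connection} $\theta(v,t)\in\Gamma$, with $\theta(t,t)=1$. We require:
\begin{enumerate}
\item[(D1)] There are at most $\kappa_\alpha$ nodes of height $\alpha$.
\item[(D2)] If $v\leq t$ then $\hgt(v)\leq\hgt(t)$. For $1\leq\alpha\leq\hgt(t)$, the nodes of $\dn t$ of height at most $\alpha$ have a greatest element $t\res\alpha$, and it has height $\alpha$.
\item[(D3)] If $t,t'$ of height $\beta$ have a common lower bound of height $\beta$, then they have a greatest such, $t\wedge t'$; otherwise we put $t\wedge t'=0$. If $\beta$ is a limit, then $(t\wedge t')\res\alpha=t\res\alpha\wedge t'\res\alpha$ for all large $\alpha<\beta$.
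\item[(D4)] If $v\leq t$ have equal height, then $\tg(v)\subseteq\tg(t)$, and $t$ is marked if $v$ is.
\item[(D5)] Marked nodes occur at finitely many heights, and all connections lie in a single $B(n,F)$.
\end{enumerate}
\end{defn}

Down-sets always carry the induced structure. An element $\pi\in\sG$ acts on prediagrams by renaming the nodes, leaving each tag unchanged, and giving $\tup{\pi v,\pi t}$ the connection $\pi_t\theta(v,t)\pi_v^{-1}$.

A down-set $C$ is \emph{principal above $\gamma$} if two conditions hold. For each $\alpha>\gamma$, its nodes of height $\alpha$ have a greatest element $c_\alpha$, or there are none and we put $c_\alpha=0$. For each limit $\delta>\gamma$, we have $c_\delta\res\alpha=c_\alpha$ for all large $\alpha<\delta$. By (D3), $\dn t\cap\dn t'$ is principal above $0$ when $t$ and $t'$ have equal height.

\begin{lem}[Gluing]\label{lem:glue}
Let $D_0,\dots,D_k$ be prediagrams, with all nodes of height at most $\gamma$ lying in $D_0$. Suppose that any two of them intersect in a common down-set which is principal above $\gamma$. Then their union is a prediagram, and each $D_i$ is a down-set of it.
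\end{lem}

\begin{proof}
Only (D3) needs checking, for $t\in D_i$ and $t'\in D_j$ of height $\beta>\gamma$. With $c_\beta$ taken from $D_i\cap D_j$, their meet is $(t\wedge c_\beta)\wedge(t'\wedge c_\beta)$. Each of these three meets is computed inside $D_i$ or $D_j$. So, for limit $\beta$, the expression commutes with restriction to all large $\alpha<\beta$.
\end{proof}

For a marked node $t$, view the marked nodes of $\dn t$ of height $\hgt(t)$ as a graph whose edges are labelled by the connections. The \emph{value} of a path is the composite of its labels, inverted on edges traversed downwards. Let $\Hol(t)\leq\Gamma$ be the group of values of closed paths at $t$.

\subsection{Requests}
A \emph{pattern} of height $\beta$ is a pair $\tup{R,b}$, where $R$ is a prediagram with a greatest node $\top$, and $b<\top$, both of height $\beta$. We call $b$ its \emph{base}.

\begin{defn}
Let $t$ be a node of height $\beta$ in a prediagram, and let $\gamma<\beta$. A \emph{$\gamma$-request} at $t$ is a pattern $\tup{R,b}$ of height $\beta$ such that:
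\begin{enumerate}
\item $b<t$, and the \emph{boundary} $\dn b\cup\dn(\top\res\gamma)$ of $R$ is also a down-set of $\dn t$; and
\item $R$ has no marked nodes of height strictly between $\gamma$ and $\beta$.
\end{enumerate}
If $\top$ is marked, then $t$ must be marked, and the request also specifies some $\vartheta\in\Gamma$. We then require that $\Hol(t)$ does not grow when a copy of $R$ is attached to $\dn t$ along the boundary and $\top$ is joined to $t$ by an edge labelled $\vartheta$.

An \emph{answer} to the request is some $\sigma\in\sG_\beta$, with all $\vphi_\alpha$ trivial and acting trivially over $\dn b$ and at heights at most $\gamma$, such that $\sigma R$ is a down-set of $\dn t$. In the marked case we also require $\theta(\sigma\top,t)\sigma_\top=\vartheta$. The node $\sigma\top$ is the \emph{probe} of the answer.
\end{defn}

We define diagrams and schedules together, by recursion on set-theoretic rank.

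\begin{defn}
A \emph{schedule} of height $\beta$ is a function $Q$ assigning to each $\gamma<\beta$ a set of at most $\kappa_{\gamma+1}$ patterns $\tup{R,b}$ of height $\beta$ in which $R$ is a diagram. It \emph{lists} a $\gamma$-request if the pattern of the request is a $\sG$-image of a member of $Q(\gamma)$.

A \emph{diagram} is a prediagram in which, for each node $t$ of height $\beta$, $\tg(t)$ is a set of at most $\kappa_\beta$ schedules of height $\beta$, and the following holds.
\begin{enumerate}
\item[(D6)] Let $Q\in\tg(t)$, and let $b<t$ and $e\leq t$ have height $\beta$, with $e\nleq b$. Then for all large $\gamma<\beta$, every $\gamma$-request at $t$ with base $b$ listed by $Q$ has $\kappa_{\gamma+1}$ answers with these properties: their probes have pairwise meet $b$, and no node of height $\beta$ strictly below $t$ lies above both $e$ and one of the probes.
\end{enumerate}
\end{defn}

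For successor $\beta$, ``all large $\gamma<\beta$'' means $\gamma=\beta-1$. Condition (D6) depends only on $\dn t$ and is preserved by $\sG$. So down-sets and $\sG$-images of diagrams are diagrams, and Lemma~\ref{lem:glue} holds for diagrams. By induction on rank, a diagram with no nodes above height $\lambda$ belongs to $H(\kappa_\lambda^+)$.

\begin{prop}\label{prop:top}
Let $D$ be a diagram with no nodes above height $\lambda\geq1$. For $1\leq\beta\leq\lambda$ let $Q_\beta$ be a schedule of height $\beta$. Let $J\subseteq\lambda+1$ be a finite set of successor ordinals containing the heights of all marked nodes of $D$.

Then $D$ is a down-set of a diagram with a greatest node $t$ of height $\lambda$ such that, for each $\beta$, we have $t\res\beta\notin D$ and $Q_\beta\in\tg(t\res\beta)$, and $t\res\beta$ is marked exactly when $\beta\in J$. The connections from nodes of $D$ to the nodes $t\res\beta$ may be prescribed freely within any $B(n,F)$.
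\end{prop}

\begin{proof}
We shall answer requests by attaching fresh copies of their patterns. To respect (D1), we first arrange that few requests are treated at any one height.

\begin{claim}
For all $\eta\leq\nu$ there is a function $h$ on the limit ordinals in $(\eta,\nu]$, with $\eta\leq h(\delta)<\delta$, such that for each $\gamma$ at most $\kappa_\gamma$ many $\delta$ satisfy $h(\delta)\leq\gamma<\delta$.
\end{claim}

\begin{poc}
Use induction on $\nu$; only limit $\nu>\eta$ needs attention. As there are no inaccessibles, $\cf(\nu)<\kappa_\nu$. Take a continuous increasing sequence $\tup{\nu_i\mid i\leq\cf(\nu)}$ from $\eta$ to $\nu$ with $\kappa_{\nu_1}\geq\cf(\nu)$. Apply the inductive hypothesis on each $(\nu_i,\nu_{i+1}]$, and put $h(\nu_i)=\nu_1$ for limit $i$.
\end{poc}

Fix such an $h$ for $(0,\lambda]$. For limit $\delta$, any collection of at most $\kappa_\delta$ objects can be assigned \emph{delays} in a given final segment of $\delta$ so that, for each $\gamma<\delta$, at most $\kappa_\gamma$ of them have delay at most $\gamma$. Whenever we assign delays at a limit height $\delta$, we do so in this way and above $h(\delta)$. At a successor height $\delta$ all delays are $\delta-1$. An object of height $\delta$ is \emph{active} at $\gamma$ if $\gamma<\delta$ and its delay is at most $\gamma$.

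Choose sets $\calQ_\alpha$ of at most $\kappa_\alpha$ schedules of height $\alpha$, together with delays, so that:
\begin{enumerate}
\item[(a)] $\calQ_\alpha$ contains $Q_\alpha$ and includes the tags of the nodes of $D$ of height $\alpha$;
\item[(b)] at most $\kappa_{\gamma+1}$ schedules in all are active at $\gamma$; and
\item[(c)] if $Q$ is active at $\gamma$ and $\tup{R,b}\in Q(\gamma)$, then for $\alpha>\gamma$ the set $\calQ_\alpha$ includes the tags of the nodes of $R$ of height $\alpha$.
\end{enumerate}
To do so, start with (a) and close under (c) in $\omega$ rounds, assigning delays to the new schedules in each round. The claim gives (b), and by (b) each round adds at most $\kappa_\alpha$ schedules to $\calQ_\alpha$.

We now proceed through stages $\gamma\leq\lambda$, taking unions at limits. Stage $\gamma\geq1$ begins by placing a new node $t_\gamma$ above all present nodes of height at most $\gamma$. It has tag $\calQ_\gamma$, any enumeration, and is marked exactly when $\gamma\in J$. The connections to $t_\gamma$ are fixed in advance: as prescribed on $D$, and equal to $1$ on all other nodes. It therefore makes sense to speak of $\gamma$-requests at $t_\delta$ for $\delta>\gamma$ before $t_\delta$ has been placed. The nodes of $D$ receive delays at the outset, and other nodes receive them in the round that creates them. At limit heights these delays are chosen later than the current stage.

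The rest of stage $\gamma$ consists of $\omega$ rounds. In each round consider all $\gamma$-requests at the nodes $t_\delta$, for $\delta>\gamma$, that have an active base and are listed by an active member of $\calQ_\delta$. Up to isomorphism over the boundary there are at most $\kappa_{\gamma+1}$ of them. Indeed, the enumerations make patterns rigid, so a request with pattern $\pi\tup{R,b}$ is determined by $\tup{R,b}$, $\pi b$ and $\pi(\top\res\gamma)$, together with $\vphi_\delta$, $\pi_b$ and $\vartheta\pi_\top$ in the marked case. For each such request attach $\kappa_{\gamma+1}$ fresh copies of its pattern along the boundary, one at a time, using Lemma~\ref{lem:glue}.

New marked nodes arise only when $\delta=\gamma+1\in J$. For each marked $v$ outside the boundary we copy with $\sigma_v=\vartheta\,\theta(v,\top)$. Then $\theta(\sigma v,\sigma\top)=1$, the copy gives an answer, and $\Hol(t_\delta)$ does not grow. Let $B(n,F)$ contain the connections of $D$ and the prescribed ones. It includes $\Hol(t_\delta)$, which contains $\theta(w,t_\delta)\theta(v,w)\theta(v,t_\delta)^{-1}$ for every edge $\tup{v,w}$. So it contains all connections, and (D5) holds.

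Stage $\gamma$ adds at most $\kappa_\alpha$ nodes of height $\alpha>\gamma$, so (D1) holds, and (c) gives (D4). No down-set $\dn v$ ever grows, so the result is a prediagram, and (D6) holds at all nodes other than the $t_\beta$.

Finally, let $Q,b,e$ be as in (D6) for $t_\beta$. For all large $\gamma<\beta$, both $Q$ and $b$ are active at $\gamma$. Each relevant request then receives $\kappa_{\gamma+1}$ copies, and if $e<t_\beta$ we take copies attached after $e$ appeared. Their probes have pairwise meet $b$. Let $m$ be one of them, and suppose that $v<t_\beta$ is an earliest node of height $\beta$ above $m$ and $e$. If $v$ was added with $m$, then $e\leq b$, which is false. If $v$ was added in a later copy, then the base of that copy is an earlier node above $m$ and $e$. So there is no such $v$, and $t=t_\lambda$ is as required.
\end{proof}

\section{The symmetric systems}\label{s:forcing}

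A \emph{support} is a triple $s=\tup{S,n,F}$, where $S$ is a finite set of nodes, $n<\omega$, and $F$ is a finite set of positions. Its \emph{height} is the largest height occurring in it, or $0$. Let $\sG_s$ consist of those $\pi$ that fix every element of $S\cup F$ and have $g_t\in\Gamma_n$ for all $t\in S$. By \eqref{eq:commute}, the groups $\sG_s\cap\sG_\lambda$ generate a normal filter $\sF_\lambda$ on $\sG_\lambda$. When $\lambda$ is fixed, we write $\sG_s$ for $\sG_s\cap\sG_\lambda$.

We define symmetric systems $\tup{\bbP_\lambda,\sG_\lambda,\sF_\lambda}$, with extensions $\calM_\lambda$, by recursion. Given the system at $\alpha$, let $I_\alpha$ be the set of infinite members of $\calM_\alpha$ of rank at most $\omega+\alpha$. Let $\sN_\alpha$ be the set of hereditarily symmetric $\bbP_\alpha$-names of name rank at most $\omega+\alpha$. Every member of $\calM_\alpha$ of rank at most $\omega+\alpha$ has a name in $\sN_\alpha$.

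\begin{defn}
A condition $p\in\bbP_\lambda$ consists of:
\begin{enumerate}
\item a diagram $D_p$ with no nodes above height $\lambda$;
\item a \emph{Cohen part} $c_p$, which is a partial function into $2$ on pairs $\tup{t,\xi}$ with $t\in D_p$ marked and $\xi<\kappa_{\hgt(t)}$, using fewer than $\kappa_\alpha$ pairs at each height $\alpha$; and
\item a finite function $r_p$, which assigns to some positions of heights $\alpha+1\leq\lambda$ a pair $\tup{\dot m,\dot y}$ of names from $\sN_\alpha$.
\end{enumerate}
Write $p\res\alpha$ for the part of $p$ at heights at most $\alpha$. In (3) we require $p\res\alpha$ to force that $\dot y\in\dot m\in\dot I_\alpha$, that distinct positions of height $\alpha+1$ receive distinct pairs, and that two of them receive the same $\dot m$ exactly when they lie in the same row.

We put $q\leq p$ if $D_p$ is a down-set of $D_q$, $c_p\subseteq c_q$, $\dom r_p\subseteq\dom r_q$, and $q\res\alpha\Vdash r_q(u)=r_p(u)$ for each $u\in\dom r_p$ of height $\alpha+1$. The group acts on all three parts, with $r_{\pi p}(\pi u)=\pi(r_p(u))$.
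\end{defn}

If $q\leq p\res\alpha$ in $\bbP_\alpha$, then $q$ together with the rest of $p$ is a common extension of the two. So $\bbP_\alpha$ is a complete suborder of $\bbP_\lambda$, and $\calM_\alpha\subseteq\calM_\lambda$. Let $\bbP_\gamma^+$ consist of the conditions in $\bbP_{\gamma+1}$ with no nodes of height $\gamma+1$. Inductively $\abs{\bbP_\gamma}\leq2^{\kappa_\gamma}$, and hence
\begin{equation}\label{eq:size}
\bbP_\gamma^+\times\sN_\gamma\times\sG_\gamma\times\Gamma\Phi\text{ has fewer than }\kappa_{\gamma+1}\text{ subsets.}
\end{equation}

Let $G$ be generic for $\bbP_\lambda$. By Lemma~\ref{lem:glue} and Proposition~\ref{prop:top}, every node of height at most $\lambda$ occurs in $G$, and any finitely many have an upper bound of height $\lambda$. By (D3) and well-foundedness, two nodes $t,t'$ of equal height have a least upper bound $t\vee t'$ of that height. The Cohen parts give each marked node $t$ a set $c_t\subseteq\kappa_{\hgt(t)}$, and these sets are distinct. The functions $r_p$ give a bijection $r$ from the positions of height $\alpha+1$ onto $\{\tup{m,y}\mid y\in m\in I_\alpha\}$, under which each row corresponds to one $m$.

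\begin{lem}[Rigidity]\label{lem:rigid}
Suppose that $p$ and $\pi p$ are compatible, $t\in D_p$, and $\pi t=t$. Then $\pi$ fixes every node of $\dn t$. If moreover $\theta(v,t)$ is defined and commutes with $\pi_t$, then $\pi_v=\pi_t$.
\end{lem}

\begin{proof}
Both conditions give $t$ the same enumeration $\varepsilon_t$, which proves the first assertion. They also agree on connections, so $\pi_t\theta(v,t)\pi_v^{-1}=\theta(v,t)$.
\end{proof}

\begin{lem}[Restriction]\label{lem:restrict}
Let $p\in\bbP_\lambda$, let $C$ be a down-set of $D_p$ which is principal above $\gamma$, and let $F\subseteq\dom r_p$. Let $H$ be the group of those $\pi$ that fix all elements of $C\cup F$ and for which $\pi\res\gamma$, $\vphi_{\gamma+1}$ and all $g_t$ are trivial. Suppose that $H$ preserves the connections in $C$ and fixes $r_p(u)$ for $u\in F$.

Form $p^-$ by keeping the nodes that lie in $C$ or have height at most $\gamma$, the Cohen part on these nodes, and the positions that lie in $F$ or have height at most $\gamma+1$. Then $p^-$ is a condition, and it forces every $H$-invariant statement that $p$ forces.
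\end{lem}

\begin{proof}
We use induction on $\lambda$. The requirement on $r_{p^-}$ at a height $\alpha+1>\gamma+1$ is an invariant statement forced by $p\res\alpha$. By induction, then, $p^-$ is a condition. It remains to find, for each $q\leq p^-$, an $H$-image of $p$ compatible with $q$.

First rename the discarded nodes of $p$ so that they avoid $D_q$, and call the result $p'$. By Lemma~\ref{lem:glue}, $D_{p'}\cup D_q$ is a diagram, and the Cohen parts are compatible. Now go upwards through the finitely many heights $\alpha+1>\gamma+1$ at which $p$ has positions. Given a common extension of $p'\res\alpha$ and $q\res\alpha$, extend it in $\bbP_\alpha$ to decide all equalities between the names that $r_{p'}$ and $r_q$ use at height $\alpha+1$. Choose $\vphi_{\alpha+1}\in\Phi$ which sends each position or row used by $p'$ to the one with the same value in $q$, if there is one, and to an unused one otherwise. It fixes the positions in $F$, so it defines an element of $H$. Apply it to $p'$. This changes neither $C$ nor $p'\res\alpha$, and it makes the two conditions compatible up to height $\alpha+1$.
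\end{proof}

\begin{lem}\label{lem:base}
Let $\lambda\geq1$, and let $s$ be a support of height at most $\lambda$. There are a support $E=\tup{S,n,F}$ extending $s$ and a condition $p_E\in G$ such that:
\begin{enumerate}
\item $D_{p_E}=\dn S$ is principal above $0$, with a greatest node $e_\beta$ of each height $1\leq\beta\leq\lambda$, and $e_\beta\in S$ whenever $e_\beta$ is marked;
\item its connections of height $\alpha$ lie in $B(n,F_\alpha)$, where $F_\alpha$ is the part of $F$ of height $\alpha$; and
\item $\dom r_{p_E}=F$, and $\sG_E$ fixes all names used by $r_{p_E}$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a node $d_0$ of height $\lambda$ above the nodes of $s$. Add it to $s$, along with finitely many positions that account for the connections in $\dn d_0$. For each position now present, choose names for its value from a condition in $G$. These names have a support $s_1$ of some height $\lambda_1<\lambda$. If $\lambda_1>0$, add $s_1$, take $d_1$ of height $\lambda_1$ above $d_0\res\lambda_1$ and the nodes of $s_1$, and repeat with $d_1$ and the new positions. The heights decrease, so this stops. Add the marked $e_\beta$ to $S$ and take $n$ large. Finally, apply Lemma~\ref{lem:restrict} with $\gamma=0$ to a condition in $G$ containing all this information, and add its remaining positions of height $1$ to $F$.
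\end{proof}

Fix such $E$ and $p_E$, and let $t\geq e_\beta$ have height $\beta$. If $\beta$ is a successor, the only \emph{cut} for $t$ is $\beta-1$. If $\beta$ is a limit, a \emph{cut} for $t$ is any $\gamma<\beta$ such that no node of $S$ and no marked node of $\dn t$ has height in $(\gamma,\beta)$. All large $\gamma<\beta$ are then cuts.

For a cut $\gamma$ and a condition $p\leq p_E$ containing $t$, Lemma~\ref{lem:restrict} applies with $C=\dn S\cup\dn t$, where we use the names of $p_E$ on $F$. We write $p[t,\gamma]$ for $p^-$, and $\sG[t,\gamma]$ for $H$. This group is contained in $\sG_E$ and fixes $p_E$.

\begin{lem}\label{lem:small}
Let $\gamma$ be a cut for $t$, and let $Z\in V$ with $\abs{Z}<\kappa_{\gamma+1}$. For $k\in Z$ let $\psi(k)$ be a $\sG[t,\gamma]$-invariant statement. Then $\{k\in Z\mid\psi(k)\}=\dot a^G$ for some name $\dot a\subseteq\bbP_\gamma^+\times\{\check k\mid k\in Z\}$.
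\end{lem}

\begin{proof}
Fix $p=p[t,\gamma]\in G$. For $p'\leq p$, the condition $p'[t,\gamma]$ is given by a pair $\tup{q,c}$, where $q\in\bbP_\gamma^+$ and $c$ is a Cohen part on the nodes of $\dn S\cup\dn t$ above height $\gamma$. These Cohen parts are closed under increasing unions of length less than $\kappa_{\gamma+1}$. By \eqref{eq:size}, densely many $c$ therefore have the following property for all $q$ and $k$: if $\tup{q,c'}\Vdash\psi(k)$ for some $c'\supseteq c$, then $\tup{q,c}\Vdash\psi(k)$. Take such a $c$ from $G$, and let $\dot a=\{\tup{q,\check k}\mid\tup{q,c}\Vdash\psi(k)\}$. By Lemma~\ref{lem:restrict} this name is as required.
\end{proof}

\section{Doubling every set}\label{s:double}

\begin{thm}\label{thm:double}
For every $\lambda$, $\calM_\lambda$ satisfies $\abs{2\times X}=\abs{X}$ for all infinite $X$.
\end{thm}

As $\calM_0=V$, assume that $\lambda\geq1$. Fix $X=\dot X^G\in\calM_\lambda$, and take $E=\tup{S,n,F}$ and $p_E$ from Lemma~\ref{lem:base} so that $\sG_E$ fixes $\dot X$. An \emph{$s$-name} is a hereditarily symmetric name fixed by $\sG_E\cap\sG_s$.

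\subsection{The least node}
The \emph{height} of $x\in X$ is the least height of a support $s$ such that $x$ has an $s$-name. A node $t\geq e_\beta$ of height $\beta$ \emph{carries} $x$ if $x$ has an $s$-name, where $s$ has height at most $\beta$ and its nodes of height $\beta$ lie in $\dn t$. An element of height $\beta\geq1$ is carried by some node of height $\beta$.

\begin{lem}\label{lem:descent}
Suppose that $t$ and $t'$ have height $\beta$ and both carry $x$. Then $x$ has an $s^*$-name, where $s^*$ has height $\beta$ and $b=t\wedge t'$ is its only node of that height.
\end{lem}

\begin{proof}
Let an $s$-name $\dot x$ and an $s'$-name $\dot x'$ witness the hypothesis, and let $d=t\vee t'$. Choose a cut $\gamma$ for $d$ such that nothing in $s$ or $s'$ has height in $(\gamma,\beta)$, and such that $\dn t\cap\dn t'$ agrees with $\dn b$ above height $\gamma$. By Lemma~\ref{lem:restrict}, some $p=p[d,\gamma]\in G$ forces $\dot x=\dot x'$.

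The nodes of $s^*$ are $b$, the node $d\res\gamma$ if $\gamma>0$, and the nodes of $s$ and $s'$ of height at most $\gamma$. Its other components $n^*$ and $F^*$ extend those of $s$ and $s'$, and are so large that the connections of height $\beta$ in $\dn d$ lie in $B(n^*,F^*_\beta)$.

Let $\pi\in\sG_E\cap\sG_{s^*}$ and $q\leq p,\pi p$. By Lemma~\ref{lem:mix}, it suffices to extend $q$ to force $\dot x=\pi\dot x$. By rigidity, $\pi$ fixes the nodes of $\dn S\cup\dn b\cup\dn(d\res\gamma)$, and there is $g\in\Gamma_{n^*}$ with $g_v=g$ for all marked $v\leq b$ of height $\beta$.

For the rest of the proof, down-sets are considered only at heights in $(\gamma,\beta]$. Let $\sigma_1$ fix $\dn t'$ and rename the rest of $\dn d$ with fresh nodes. Put $d_1=\sigma_1d$, $t_1=\sigma_1t$ and $p_1=\sigma_1p$. Let $\sigma_2$ fix $\dn t_1$ and rename the rest of $\dn d_1$ with fresh nodes. Put $d_2=\sigma_2d_1$, $t_2=\sigma_2t'$ and $p_2=\sigma_2p_1$. Both maps are trivial at other heights and have all $g_v$ and $\vphi_\alpha$ trivial. Thus they lie in $\sG_E$, $\sigma_1$ fixes $\dot x'$, and $\sigma_2$ fixes $\sigma_1\dot x$. So $p$, $p_1$ and $p_2$ together force
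\[\dot x=\dot x'=\sigma_1\dot x=\sigma_2\dot x'.\]
Moreover $\dn t_1\cap D_q=\dn b$ and $\dn t_2\cap(D_q\cup\dn d_1)=\dn b$.

Choose $\tau$ that agrees with $\pi$ over $\dn d$, at heights outside $(\gamma,\beta]$, and in all $\vphi_\alpha$. Let it fix the nodes of $\dn t_2$, with $g_v=g$ on the marked ones, and send the other nodes of $\dn d_1\cup\dn d_2$ to fresh nodes. Then $\tau p=\pi p$ and $\tau\dot x=\pi\dot x$. Also $\tau$ fixes $\sigma_2\dot x'$, and by \eqref{eq:commute} it preserves the structure of $\dn t_2$. So $\pi p$, $\tau p_1$ and $\tau p_2$ together force $\pi\dot x=\sigma_2\dot x'$.

Consider the cyclic sequence
\[D_q,\quad\dn d_1,\quad\dn d_2,\quad\dn\tau d_2,\quad\dn\tau d_1.\]
Consecutive terms meet in $\dn t'$, $\dn t_1$, $\dn t_2$, $\dn\tau t_1$ and $\dn\pi t'$. We have $\dn d_1\cap\dn\tau d_1=\dn t'\cap\dn\pi t'$, and every other pair meets in $\dn b$. These intersections are principal above $\gamma$. On each of them the diagrams agree and the Cohen parts are compatible. The positions of all our conditions, and their parts at other heights, are already accounted for by $q$. By Lemma~\ref{lem:glue}, the conditions $q,p_1,p_2,\tau p_1,\tau p_2$ have a common extension, and it forces $\dot x=\pi\dot x$.
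\end{proof}

By well-foundedness, each $x\in X$ of height $\beta\geq1$ is carried by a least node $\Sigma(x)$ of height $\beta$. We treat the cases $\Sigma(x)=e_\beta$ and $\Sigma(x)>e_\beta$ separately.

\subsection{Elements that need no new node}
For $g\in\Gamma_n$, let $\hat g\in\sG_E$ have $g_t=g$ at all marked nodes of height $\beta$ and be trivial otherwise. Let $W_\beta$ be the set of $x\in X$ of height $\beta$ with $\Sigma(x)=e_\beta$.

\begin{lem}\label{lem:action}
The rule $g\cdot\dot x^G=(\hat g\dot x)^G$, where $\dot x$ witnesses that $e_\beta$ carries $\dot x^G$, defines an action of $\Gamma_n$ on $W_\beta$ satisfying the hypotheses of Proposition~\ref{prop:orbit}.
\end{lem}

\begin{proof}
First consider all elements of $X$ carried by $e_\beta$. If $\beta$ is a limit, then $\hat g$ is trivial. Otherwise, a true statement $\dot x=\dot x'$ or $\dot x\in\dot X$ about such names is forced by some $p[e_\beta,\beta-1]\in G$. By \eqref{eq:commute} and Lemma~\ref{lem:base}, $\hat g$ fixes this condition. So the rule defines an action, and each point is fixed by some $\Gamma_k$. Elements of height less than $\beta$ are fixed points, and it remains to prove the converse.

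Let $x$ be a fixed point, with an $s$-name $\dot x$ witnessing that $e_\beta$ carries it. Take $p\leq p_E$ in $G$ that gives values to the positions of $s$ of height $\beta$. Let $s'$ have height less than $\beta$, extend the part of $s$ below $\beta$, and support the names for those values. Suppose that $\pi\in\sG_E\cap\sG_{s'}$ and $\pi p\in G$. Since $r$ is injective, $\pi$ fixes the positions of $s$. By rigidity, it fixes the nodes of $\dn e_\beta$, and $g_v$ has a constant value $g\in\Gamma_n$ on the marked ones of height $\beta$. Hence $\hat g^{-1}\pi$ fixes $\dot x$, and $(\pi\dot x)^G=g\cdot x=x$. By Lemma~\ref{lem:mix}, $x$ has an $s'$-name.
\end{proof}

\subsection{Elements that need a new node}
Let $X^*$ be the set of $x\in X$ of some height $\beta\geq1$ with $\Sigma(x)>e_\beta$. We give co-ordinates to such an $x$.

A \emph{$\gamma$-code} is a pair $\tup{\dot x,t}$, where $t$ is a node of height $\beta$ and $\dot x$ is an $s$-name for some $s$ in which everything has height at most $\gamma$, apart from $t$ and positions of height $\beta$. It \emph{codes} $x$ if there is $\pi\in\sG_E$ with $\pi t=\Sigma(x)$ and $(\pi\dot x)^G=x$. By Lemma~\ref{lem:descent}, $x$ has a $\gamma$-code for some $\gamma<\beta$. Let $\gamma(x)$ be the least such $\gamma$. Let $\xi(x)=\tup{\dot x,t}$ be the least $\gamma(x)$-code of $x$ in a fixed well-ordering in $V$ of a sufficiently large set of codes. Put
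\[a(x)=\{\tup{\pi\res\gamma(x),\pi_t}\mid\pi\in\sG_E,\ \pi t=\Sigma(x),\ (\pi\dot x)^G=x\}\subseteq\sG_{\gamma(x)}\times\Gamma\Phi.\]
For $\pi\in\sG_E$, the name $\pi\dot x$ depends only on $\pi t$, $\pi\res\gamma(x)$ and $\pi_t$. So $x$ is determined by $\Sigma(x)$, $\gamma(x)$, $\xi(x)$ and $a(x)$.

These definitions depend on $G$. Suppose that $\sigma\in\sG_E$ and that $\sigma G$ also contains $p_E$. On passing from $G$ to $\sigma G$, the height of $x$, $\gamma(x)$ and $\xi(x)$ are unchanged, while
\begin{equation}\label{eq:move}
\Sigma^{\sigma G}(x)=\sigma\Sigma(x)\quad\text{and}\quad a^{\sigma G}(x)=\tup{\sigma\res\gamma(x),\sigma_{\Sigma(x)}}\cdot a(x).
\end{equation}

Given a node $e'$ of height $\lambda$, put $\Sigma^+(x)=\Sigma(x)\vee(e'\res\beta)$. If $\Sigma(x)$ is marked, put
\[a^+(x)=\tup{1,\theta(\Sigma(x),\Sigma^+(x))}\cdot a(x),\]
and otherwise put $a^+(x)=a(x)$. Partition $X^*$ into \emph{pieces} according to $\Sigma^+(x)$, $\gamma(x)$, $a^+(x)$, and whether $\Sigma(x)$ is marked. Each piece is well-ordered, first by the least index of $\Sigma(x)$ under $\varepsilon_{\Sigma^+(x)}$ and then by $\xi(x)$.

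\begin{lem}\label{lem:pieces}
There is a node $e'$ for which every piece is infinite.
\end{lem}

\begin{proof}
Let $\gamma<\beta\leq\lambda$. A \emph{$\tup{\beta,\gamma}$-witness} is a tuple $\tup{p,t,\gamma',\dot a}\in V$ with the following properties. The condition $p\leq p_E$ contains the node $t>e_\beta$ of height $\beta$, $\gamma$ is a cut for $t$, and $p=p[t,\gamma]$. We have $\gamma'\leq\gamma$, and $\dot a$ is a name as in Lemma~\ref{lem:small} for $Z=\sG_\gamma\times\Gamma\Phi$. Lastly, $p$ forces that some $y\in X^*$ has $\Sigma(y)=t$, $\gamma(y)=\gamma'$ and $a(y)=\dot a$.

The \emph{profile} of the witness records:
\begin{enumerate}
\item $\beta$, $\gamma$, $\gamma'$ and $\dot a$;
\item the part of $p$ in $\bbP_\gamma^+$, and the node $t\res\gamma$;
\item the Cohen part of $p$ on the nodes of $\dn e_\beta$ of height $\beta$; and
\item whether $t$ is marked, and $\Hol(t)$ and $\theta(e_\beta,t)$ when these are defined.
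\end{enumerate}
By \eqref{eq:size} and $\GCH$, there are at most $\kappa_{\gamma+1}$ profiles for given $\beta$ and $\gamma$. The \emph{tail} of the witness is the Cohen part of $p$ above height $\beta$. It lies on $\dn S$.

\begin{claim}
There is a Cohen part $c^*$ on $\dn S$, occurring in $G$, such that any profile which has a witness with tail compatible with $c^*$ has a witness with tail included in $c^*$.
\end{claim}

\begin{poc}
We show that such $c^*$ are dense. Consider in turn the finitely many heights $\alpha$ at which $\dn S$ has marked nodes. There are fewer than $\kappa_\alpha$ profiles for which $\alpha$ is the first such height above $\beta$. Go through them, each time adding the tail of a witness if a compatible one exists. These tails lie at heights at least $\alpha$, so the unions remain Cohen parts. For all other profiles the tails are empty.
\end{poc}

Working in $V$, choose for each profile a witness with tail included in $c^*$, if there is one. Let $Q_\beta(\gamma)$ be the set of patterns $\tup{\dn t,e_\beta}$ from the chosen $\tup{\beta,\gamma}$-witnesses. Each $Q_\beta$ is a schedule. By Proposition~\ref{prop:top} and genericity, there is $e'$ such that $e'\res\beta>e_\beta$ and $Q_\beta\in\tg(e'\res\beta)$ for all $\beta$.

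Let $x\in X^*$ have height $\beta$, and write $\Sigma=\Sigma(x)$ and $\Sigma^+=\Sigma^+(x)$. Then $Q_\beta\in\tg(\Sigma^+)$. Take a cut $\gamma\geq\gamma(x)$ for $\Sigma$ which is large enough for (D6) at $\Sigma^+$, applied to $Q_\beta$, the base $e_\beta$, and $e=e'\res\beta$.

Take a $\gamma(x)$-code $\tup{\dot x,\Sigma}$ with $\dot x^G=x$. By \eqref{eq:move}, the statements ``$\dot x\in X^*$, $\Sigma(\dot x)=\Sigma$, $\gamma(\dot x)=\gamma(x)$ and $k\in a(\dot x)$'' are $\sG[\Sigma,\gamma]$-invariant. So Lemma~\ref{lem:small} gives a name $\dot a$ with $\dot a^G=a(x)$, and Lemma~\ref{lem:restrict} gives a witness $\tup{p,\Sigma,\gamma(x),\dot a}$ with $p\in G$. Its tail is compatible with $c^*$. Hence a witness $\tup{p^*,t^*,\gamma(x),\dot a}$ with the same profile was chosen.

The pattern $\tup{\dn t^*,e_\beta}$ of $p^*$ is a $\gamma$-request at $\Sigma^+$, with $\vartheta=\theta(\Sigma,\Sigma^+)$ in the marked case. Indeed, its boundary is $\dn e_\beta\cup\dn(\Sigma\res\gamma)$. By item~(4) of the profile, any path in $\dn t^*$ whose ends are boundary nodes or $t^*$ has the same value as a path in $\dn\Sigma$ with the corresponding ends. So $\Hol(\Sigma^+)$ does not grow.

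By (D6) there are $\kappa_{\gamma+1}$ answers $\sigma$ whose probes have pairwise meet $e_\beta$ and satisfy $\sigma t^*\vee(e'\res\beta)=\Sigma^+$. Each lies in $\sG_E$ and fixes $p_E$ and $\dot a$. All the information in $\sigma p^*$ occurs in $G$, except possibly its Cohen part on the nodes of height $\beta$ in $\dn\sigma t^*\setminus\dn e_\beta$. This part is empty unless $\beta=\gamma+1$. In that case these sets of nodes are pairwise disjoint, and any Cohen part mentions fewer than $\kappa_\beta$ of them. So, by genericity, $\sigma p^*\in G$ for infinitely many of the answers.

For each such $\sigma$, \eqref{eq:move} gives $y\in X^*$ with $\Sigma(y)=\sigma t^*$, $\gamma(y)=\gamma(x)$ and $a(y)=\tup{1,\sigma_{t^*}}\cdot a(x)$. In the plain case $\sigma_{t^*}=1$, and in the marked case $\theta(\sigma t^*,\Sigma^+)\sigma_{t^*}=\vartheta$. Either way $a^+(y)=a^+(x)$. These $y$ are distinct and lie in the piece of $x$.
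\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
Take $e'$ from Lemma~\ref{lem:pieces}, and let $X'$ be the set of elements of $X$ of positive height. It is partitioned into the sets $W_\beta$ and the pieces of $X^*$. Define an injection $f\colon2\times X'\to X'$ as follows. On each $W_\beta$ use Proposition~\ref{prop:orbit}. On a piece of order type $\nu$ use an injection $2\times\nu\to\nu$ fixed in $V$.

We show that $f\in\calM_\lambda$ by Lemma~\ref{lem:mix}. Let $E'=\tup{S\cup\{e'\},n+1,F}$, and let $p\leq p_E$ in $G$ contain $e'$. Suppose that $\sigma\in\sG_{E'}$ and $p\in\sigma G$. Then $\sigma$ fixes the nodes of $\dn e'$. By \eqref{eq:move}, passing to $\sigma G$ multiplies $a^+(x)$ by $\tup{\sigma\res\gamma(x),\sigma_{\Sigma^+(x)}}$ in the marked case and by $\tup{\sigma\res\gamma(x),\vphi_\beta}$ in the plain case. So the pieces and their well-orderings are unchanged.

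The sets $W_\beta$ are also unchanged. If $W_\beta\neq\emptyset$, then $e_\beta$ is marked. By rigidity, $\sigma_v$ has a constant value $k\in\Gamma_{n+1}\Phi$ on the marked $v\leq e_\beta$ of height $\beta$. The action computed from $\sigma G$ sends $\dot x^G$ to $(\sigma^{-1}\hat g\sigma\dot x)^G=(k^{-1}gk)\cdot\dot x^G$. By Proposition~\ref{prop:orbit} it yields the same injection. Thus $f\in\calM_\lambda$.

Every element of $X\setminus X'$ has a name fixed by $\sG_E$, so this set is well-orderable in $\calM_\lambda$. If it is infinite, it can be doubled separately. If it is finite, then $X'$ is non-empty, hence Dedekind-infinite, and $\abs{X}=\abs{X'}$.
\end{proof}

\section{Realising all successors at once}\label{s:all}

Let $\bbP=\bigcup_\lambda\bbP_\lambda$, let $G\subseteq\bbP$ meet all dense classes definable over $V$, and put $\calM=\bigcup_\lambda\calM_\lambda$. Each $\bbP_\lambda$ is a complete suborder, so atomic statements are forced as in some $\bbP_\lambda$. The usual recursion, with quantifiers ranging over hereditarily symmetric names, then gives a definable forcing relation for $\calM$ satisfying the truth lemma. Lemma~\ref{lem:restrict} holds for $\bbP$ with the same proof.

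\begin{prop}\label{prop:zf}
$\calM\vDash\ZF$.
\end{prop}

\begin{proof}
As $\calM$ is the union of a chain of transitive models of $\ZF$, only Separation, Collection and Power Set need proof. Apply Lemma~\ref{lem:restrict} with $C=F=\emptyset$. It shows that a true statement about $\calM$, the models $\calM_\beta$, and $\bbP_\gamma$-names is forced by a condition in $G\cap\bbP_\gamma^+$. So the usual name for an instance of Separation can be formed using $\bbP_{\gamma+1}$ alone, and it is hereditarily symmetric.

Next fix a formula $\psi$ and a set of $\bbP_\gamma$-names $\dot z$. For each $p\in\bbP_\gamma^+$ and each $\dot z$, take the least $\beta$, if any, such that $p$ forces $\psi(\dot z,y)$ to hold for some $y\in\calM_\beta$ of rank less than $\beta$. These ordinals are bounded, which gives Collection.

Finally, let $Z\in\calM_\gamma$ have rank at most $\omega+\gamma$, and let $Y\subseteq Z$ lie in $\calM_\lambda$ with $\lambda>\gamma$. Choose $E$ supporting a name $\dot Y$ for $Y$. Apply Lemma~\ref{lem:small}, with $t=e_{\gamma+1}$, to the statements $\dot z\in\dot Y$ for $\dot z\in\sN_\gamma$. It follows that $Y$ has a name included in $\bbP_\gamma^+\times\sN_\gamma$. There is only a set of such names. By the previous paragraph, with $\psi$ the formula $\dot z=y$, all subsets of $Z$ in $\calM$ lie in a single $\calM_\beta$.
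\end{proof}

\begin{prop}\label{prop:succ}
Let $m\in I_\alpha$. There is $N\in\calM_{\alpha+1}$ such that, in $\calM$, $\abs{N}$ is a successor of $\abs{m}$, $\aleph(N)=\aleph(m)$, and $\aleph^*(N)=\aleph^*(m)$. Moreover, $\calM$ contains no injection from $N$ into a member of $\calM_\alpha$.
\end{prop}

\begin{proof}
Let $\beta=\alpha+1$, fix a marked node $t$ of height $\beta$, and let $T_i$ be the row corresponding to $m$ at height $\beta$. We first represent points of $A\times T$ by sets. For $z\in A\times T$, let $[z]$ be the set of pairs $\tup{c_v,c_w}$ such that $t<v<w$ have height $\beta$ and
\[\theta(t,w)^{-1}\theta(v,w)\theta(t,v)\]
moves $z$. By Proposition~\ref{prop:top} and genericity, every element of $\Gamma$ occurs as such a product, so $z\mapsto[z]$ is injective. If $\pi t=t$, then $\pi$ sends the canonical name for $[z]$ to that for $[\pi_tz]$. Hence
\[N=\{[z]\mid z\in A\times T_i\}\]
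belongs to $\calM_\beta$. From now on we identify $N$ with $A\times T_i$.

For each $k$, the map sending $\tup{a,u}$ to $\tup{a,y}$, where $r(u)=\tup{m,y}$, is a bijection $A^k\times T_i\to A^k\times m$. It lies in $\calM_\beta$, being supported by $t$, $k$ and one position in $T_i$. Iterating the injection from Theorem~\ref{thm:double} gives $\abs{\omega\times m}=\abs{m}$. Therefore
\begin{equation}\label{eq:base}
\abs{A^k\times T_i}=\abs{m}.
\end{equation}
The other $\Gamma_k$-orbits in $N$ are the sets $O_a=\{a\}\times(A\setminus\{0\})\times T_i$ for $a\in\omega^k$. Applying an injection $\omega^{k+1}\to\{a\}\times(\omega\setminus\{0\})$ to the first $k+1$ co-ordinates gives an injection $N\to O_a$. It commutes with $\Gamma_{k+1}\Phi$, so it too lies in $\calM_\beta$.

\begin{claim}
Let $f\in\calM$ be a function from $N$ into a member of $\calM_\alpha$. Then, for some $n$, $f$ is constant on each $\Gamma_n$-orbit.
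\end{claim}

\begin{poc}
Take $\lambda\geq\beta$ with $f\in\calM_\lambda$. Take $E=\tup{S,n,F}$ from Lemma~\ref{lem:base}, supporting a name $\dot f$ and with $t\in S$. Let $f([z])=\dot y^G$, where $\dot y$ is a $\bbP_\alpha$-name. By Lemma~\ref{lem:restrict}, this is forced by some $p[e_\beta,\alpha]\in G$. For $g\in\Gamma_n$, the automorphism $\hat g$ fixes this condition, $\dot f$ and $\dot y$. So $f([gz])=\dot y^G$.
\end{poc}

In particular, no such $f$ is injective. With \eqref{eq:base} this gives $\abs{m}<\abs{N}$, and it shows that $N$ cannot be well-ordered.

Let $Y\subseteq N$ lie in $\calM$. Applying the claim to its characteristic function, we see that $Y$ is a union of $\Gamma_n$-orbits for some $n$. Either $Y\subseteq A^n\times T_i$ and $\abs{Y}\leq\abs{m}$, or $Y$ includes some $O_a$ and $\abs{Y}=\abs{N}$. So $\abs{N}$ is a successor of $\abs{m}$.

Every well-orderable subset of $N$ is of the first kind, so $\aleph(N)=\aleph(m)$. By the claim, a function from $N$ to an ordinal takes all its values on some $A^{n+1}\times T_i$. So $\aleph^*(N)=\aleph^*(m)$ by \eqref{eq:base}.
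\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Proposition~\ref{prop:zf}, $\calM\vDash\ZF$. Finite cardinals have successors. An infinite $m\in\calM$ belongs to $I_\alpha$ for all large $\alpha$, so Proposition~\ref{prop:succ} gives it successors with the same Hartogs and Lindenbaum numbers. These are not well-orderable, so $\AC$ fails. They form a proper class: any set of cardinals of $\calM$ has representatives in a single $\calM_\alpha$, and the successor built from $I_\alpha$ injects into none of these.
\end{proof}

We finish by showing that a proper class of steps was needed. Blass's axiom of \emph{small violations of choice}, $\SVC$, holds in every symmetric extension of a model of $\ZFC$ by a set forcing \cite{Blass}. It is equivalent to the existence of a set $S$ such that every set injects into $S\times\eta$ for some ordinal $\eta$; see \cite[Section~2]{RS}.

\begin{thm}[$\ZF$]\label{thm:svc}
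If $\SVC$ holds and every cardinal has a successor, then $\AC$ holds.
\end{thm}

\begin{proof}
Let $S$ be as above, and let $X$ be a non-empty set. Replacing $X$ by $\omega\times X$, we may assume that $\abs{2\times X}=\abs{X}$. Let $\mu$ be an infinite well-ordered cardinal at least as large as $\aleph^*(X)$ and $\aleph(\mathscr{P}(S))$. Then $\mu^+$ injects into neither $\mu\times X$ nor $\mu\times S$. Let $\fm=\abs{X}+\mu^+$, so $2\fm=\fm$, and take $N\subseteq S\times\eta$ such that $\abs{N}$ is a successor of $\fm$.

For each $Z\subseteq S$ that occurs as a section of $N$, let $\nu_Z$ be the order type of the set of $\xi<\eta$ at which it occurs. These $Z$ form a well-orderable set of size less than $\mu$, and $N$ is in bijection with the disjoint union of the sets $\nu_Z\times Z$. Let $N'$ be the part with $\nu_Z<\mu$, and $N''$ the rest.

Since $N'$ injects into $\mu\times S$, it contains no copy of $\mu^+$. So $\abs{N'}<\abs{N}$, and hence $\abs{N'}\leq\fm$. As $2\fm<\abs{N}$, we must have $\abs{N''}=\abs{N}$. There are uniformly definable injections $\nu\times\nu\to\nu$ for infinite ordinals $\nu$, so $\mu\times N''$ injects into $N''$. Hence $\abs{\mu\times X}\leq\abs{N}$. This inequality is strict, because $\mu^+$ does not inject into $\mu\times X$.

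There is therefore an injection of $\mu\times X$ into the disjoint union of $X$ and $\mu^+$. If every $\{\xi\}\times X$ had a point sent into $X$, then $X$ would map onto $\mu$. So some $\{\xi\}\times X$ is sent into $\mu^+$, and $X$ can be well-ordered.
\end{proof}

\section{Open questions}

\begin{qn}
Does the existence of successors imply $\AC$ in the presence of $\DC$, or of choice for well-ordered families?
\end{qn}

The second hypothesis is equivalent to $\aleph(X)=\aleph^*(X)$ for all $X$; see \cite{KRS,RS}. Our treatment of limit heights relies on each condition having marked nodes at only finitely many heights, so it does not adapt directly to countable supports.

\begin{qn}
Is it consistent with $\ZF+\lnot\AC$ that every cardinal has exactly one successor?
\end{qn}

In $\calM$ uniqueness fails at every infinite cardinal, since a set receives a new successor at each sufficiently late stage.

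\end{document}
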